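# Backdoors to Normality via Head Priorities: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fichte and Szeider proved that brave and skeptical reasoning for a disjunctive logic program of size $n$, with a backdoor of size $k$ to normal programs, reduce to SAT and UNSAT in time $O(2^kn^2)$. We give a short proof from the definitions. Each subset of the backdoor gives the atoms weights 0, 1 or 2. A model is an answer set exactly when, under each weighting, it can be derived by letting rules produce only a lightest true head atom. Two constraint schemes express this, and each direction of correctness is one short argument. The reduction runs in time $O(2^kn\log n)$.

## 1. Definitions and statement

A *program* $P$ is a finite set of rules. A rule $r$ consists of three finite sets of atoms: a head $H(r)$, a positive body $B^+(r)$ and a negative body $B^-(r)$. Let $A$ be the set of atoms of $P$. The program is *normal* if every head has at most one atom.

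A set $M\subseteq A$ is a *model* of $P$ if it meets $H(r)$ whenever $B^+(r)\subseteq M$ and $B^-(r)\cap M=\emptyset$. It is an *answer set* if it is an inclusion-minimal model of the reduct

$$P^M=\{\,H(r)\leftarrow B^+(r)\;:\;r\in P,\ B^-(r)\cap M=\emptyset\,\}.$$

Note that $M$ is a model of $P$ if and only if it is a model of $P^M$.

As in [1], programs contain no *tautological* rules, meaning rules in which $B^+(r)$ meets $H(r)\cup B^-(r)$. Deleting such rules does not change the answer sets, because any that survive in $P^M$ are satisfied by every subset of $M$.

For $X\subseteq A$ and $\tau:X\to\{0,1\}$, the program $P_\tau$ is formed in two steps. First delete each rule $r$ for which $H(r)\subseteq X$, or $\tau$ sets an atom of $H(r)\cup B^-(r)$ to 1, or $\tau$ sets an atom of $B^+(r)$ to 0. Then erase the atoms of $X$ from the remaining rules. The set $X$ is a *strong Normal-backdoor* if every $P_\tau$ is normal.

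The input size $n\ge2$ is at least the number of rules plus the number of atom occurrences. As in [1], writing a variable name has unit cost.

**Theorem.** *Given a program $P$ of size $n$ and a strong Normal-backdoor $X$ of size $k$, one can construct in time $O(2^kn\log n)$ a propositional formula $F$ whose satisfying assignments, restricted to $A$, are exactly the answer sets of $P$. Consequently, for every $a^*\in A$:*

1. *$F_{\rm Brave}(a^*)=F\wedge a^*$ is satisfiable if and only if $a^*$ is in some answer set of $P$;*
2. *$F_{\rm Skept}(a^*)=F\wedge\neg a^*$ is unsatisfiable if and only if $a^*$ is in all answer sets of $P$.*

Statements 1 and 2, with time $O(2^kn^2)$, are the main theorem of Fichte and Szeider [1, Theorem 2].

## 2. Previous work and what is new

**The known proof.** The simplest previous proof I know is that of [1]; see also [2]. My comparison is with the full arXiv version.

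That proof searches for a model of $P^M$ smaller than $M$. For each $Y\subseteq X$, it tests whether $Y\subseteq M$, builds a residual Horn program, and computes the least model $L$ of its non-constraint rules. It then tests four ways in which $L\cup Y$ can fail to be the smaller model sought. A lemma establishes the correctness of this procedure by going through the four cases. Finally, the procedure is simulated by a formula, with the least-model computation unrolled stage by stage and a separate subformula for each test.

The authors remark that the unrolling could be replaced by Janhunen's smaller encoding [3]. An improvement on their quadratic bound was therefore anticipated. The contribution here is the proof.

**Ideas used from elsewhere.** Certifying a derivation by numbering its atoms is classical (Fages [4], Ben-Eliyahu and Dechter [5]), and Janhunen [3] writes the numbers in binary. Preferences among head atoms occur in Brewka's ordered disjunction [6]. Selecting one true atom from each head occurs in the work of Shen and Eiter [7].

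Killen and You [8] characterize answer sets as the models that are derivable under *every* such selection, which they call a head-cut. They also discuss reducing the family of head-cuts. The progression semantics of Zhou and Zhang [9] is related. The number of selections can be exponential in $n$ even for $k=1$, as with the rules $x\vee a_i\leftarrow{}$ when all atoms are true.

**What is new.** The key step, which to my knowledge is new, is that $2^k$ selections suffice and that they come from three-valued weightings *independent of the candidate model*. This is the one-line observation (2) below.

It replaces the search for a smaller model by a single requirement: every true atom has a derivation. The residual Horn programs, the least-model computation, its simulation, the test $Y\subseteq M$ and all four failure cases disappear. Section 3 is the entire proof, and it invokes no outside result.

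## 3. The proof

### Weights

We use only one property of the backdoor:

$$\text{every head has at most one atom outside }X.\tag{1}$$

Indeed, suppose $H(r)$ has two, and let $\tau$ be 1 exactly on $B^+(r)\cap X$. Since $r$ is not tautological, it survives in $P_\tau$ with both head atoms, a contradiction.

For $Y\subseteq X$, define the *weight* of an atom by

$$w_Y(a)=\begin{cases}0&\text{if }a\in Y,\\ 1&\text{if }a\notin X,\\ 2&\text{if }a\in X\setminus Y.\end{cases}$$

For any $N\subseteq A$, the choice $Y=N\cap X$ puts the atoms of $N$ first in every head:

$$h,a\in H(r),\quad h\in N,\quad a\notin N\quad\Longrightarrow\quad w_Y(h)<w_Y(a).\tag{2}$$

This holds because $w_Y(h)\le1\le w_Y(a)$, and by (1) the two weights are not both 1.

### The formula

Use the atoms as propositional variables, and let $\beta_r$ abbreviate the body formula $\bigwedge_{b\in B^+(r)}b\wedge\bigwedge_{c\in B^-(r)}\neg c$. Empty conjunctions are true and empty disjunctions are false. Put

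$$F=\bigwedge_{r\in P}\Big(\beta_r\to\bigvee_{h\in H(r)}h\Big)\ \wedge\ \bigwedge_{Y\subseteq X}F_Y .$$

The first part says that the true atoms form a model of $P$.

Each $F_Y$ has its own private variables:

- a *time* $t_a$ for each atom and $t_r$ for each rule, each a binary number of $\lceil\log_2(n+1)\rceil$ bits;
- a bit $s_{r,i}$ for each rule $r$ and each $i\in\{0,1,2\}$, read as "$r$ produces an atom of weight $i$".

The formula $F_Y$ is the conjunction, over all $a$, $r$ and $i$, of

$$a\ \to\bigvee_{r:\ a\in H(r)}\big(s_{r,w_Y(a)}\wedge (t_r=t_a)\big),\tag{3}$$

$$s_{r,i}\ \to\ \beta_r\ \wedge\bigwedge_{b\in B^+(r)}(t_b<t_r)\ \wedge\bigwedge_{h\in H(r):\ w_Y(h)<i}\neg h.\tag{4}$$

In words, every true atom is produced by a rule whose body is true, whose positive body was produced earlier, and whose head contains no lighter true atom.

### Every answer set extends to a satisfying assignment

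Let $M$ be an answer set. It satisfies the first part of $F$. Fix $Y$, and start with $N=\emptyset$ and all private variables of $F_Y$ equal to 0. Repeat the following step while $N\subsetneq M$.

> By minimality, $N$ is not a model of $P^M$. So some rule $r$ has $B^-(r)\cap M=\emptyset$, $B^+(r)\subseteq N$ and $H(r)\cap N=\emptyset$. Since $M$ is a model, $H(r)\cap M$ is nonempty. Add a lightest atom $a$ of $H(r)\cap M$ to $N$, and then set $s_{r,w_Y(a)}=1$ and $t_r=t_a=|N|$.

Neither $a$ nor $r$ is chosen again, because now $a\in H(r)\cap N$. The step therefore permanently satisfies (3) for $a$ and (4) for $s_{r,w_Y(a)}$. When $N=M$, all other instances of (3) and (4) have a false premise, so $F_Y$ holds. The private variables for different $Y$ are disjoint, so $F$ holds.

### Every satisfying assignment gives an answer set

Take a satisfying assignment, and let $M$ be its set of true atoms. Then $M$ is a model of $P$, and hence of $P^M$. Suppose that $N\subsetneq M$ is also a model of $P^M$.

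Put $Y=N\cap X$, and choose $a\in M\setminus N$ with the least time $t_a$ in $F_Y$. By (3) and (4), there is a rule $r$ such that $a\in H(r)$, the body $\beta_r$ is true, and $t_b<t_a$ for all $b\in B^+(r)$. Thus $r$ survives in $P^M$, and $B^+(r)\subseteq N$ by the choice of $a$. Since $N$ is a model of $P^M$, it contains some $h\in H(r)$. By (2), $w_Y(h)<w_Y(a)$, so (4) makes $h$ false. This contradicts $h\in N\subseteq M$.

### Running time

Equality and order of $\ell$-bit numbers have formulas of length $O(\ell)$. Equality is bitwise. If $x,y$ have leading bits $x_1,y_1$ and remaining bits $x',y'$, then $x<y$ is

$$(\neg x_1\wedge y_1)\vee\big((x_1\leftrightarrow y_1)\wedge(x'<y')\big),$$

where the comparison of empty strings is false.

Each rule and each atom occurrence in $P$ contributes $O(1)$ literals and comparisons to $F_Y$. After listing once, for each atom, the rules that have it in their head, we can write each $F_Y$ in time $O(n\log n)$. There are $2^k$ sets $Y$, so the total is $O(2^kn\log n)$. ∎

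## 4. An example and two by-products

Nothing in this section is needed for the theorem.

**Example.** Let $P=\{a\vee b\leftarrow{};\ a\leftarrow b;\ b\leftarrow a\}$, $X=\{a\}$ and $M=\{a,b\}$. For $Y=\emptyset$, the disjunction produces $b$, and $a$ follows. For $Y=\{a\}$, it produces $a$, and $b$ follows. So $M$ is an answer set. If the rule $b\leftarrow a$ is removed, the second derivation stops at $\{a\}$, which is a smaller model.

**The backdoor need not be given** (compare [1, Corollary 2]). Condition (1) is clearly also sufficient for $X$ to be a strong Normal-backdoor, so the standard branching for vertex cover applies. Start from $X=\emptyset$. While some head has two atoms outside $X$, branch on which of the two to add; every backdoor contains one of them. Trying the depth bounds $0,1,2,\dots$ finds a backdoor of minimum size $k$ in time $\sum_{j\le k}O(2^jn)=O(2^kn)$.

**Answer sets can be checked in time $O(2^kn)$** (this is [1, Theorem 1]). First check that the given set $M$ is a model of $P$. For each $Y\subseteq X$, take the rules of $P^M$ whose head meets $M$, and replace each head by one of its lightest atoms in $M$. The resulting definite Horn program has a least model $L_Y\subseteq M$, computable in linear time [10]. We claim that $M$ is an answer set if and only if $L_Y=M$ for all $Y$.

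If a rule of $P^M$ has its body in $L_Y$, then its head meets $M$, and its selected atom lies in $L_Y$. So $L_Y$ is a model of $P^M$, and minimality of $M$ forces $L_Y=M$.

Conversely, let $N\subsetneq M$ be a model of $P^M$, and put $Y=N\cap X$. By (2), whenever a head meets $N$, its selected atom lies in $N$. So $N$ is a model of the definite program, and $L_Y\subseteq N\subsetneq M$.
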